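\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\creg}{creg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathbf m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}
\title{Componentwise regularity and square-free initial ideals}
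\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, a square-free initial ideal of a componentwise linear ideal is componentwise linear and has the same graded Betti numbers. This answers a question of Yu in characteristic zero and gives a converse to a theorem of Caviglia and Varbaro. We deduce it from a crystallization theorem: if $\ini(I)$ is square-free and $J\subseteq I$ is any homogeneous ideal, then $\ini(J)$ lies in the ideal generated by the elements of $\ini(I)$ of degree at most $\reg(J)$. Both results hold for weight orders, and for arbitrary flat families over a curve, whenever the special fiber is Du Bois.
\end{abstract}
\maketitle

\section{Introduction}

Componentwise linear ideals were defined by Herzog and Hibi in \cite{HH}, and they owe much of their importance to their behavior under Gr\"obner degeneration. By a theorem of Aramova, Herzog and Hibi \cite{AHH}, in characteristic zero they are exactly the ideals whose graded Betti numbers do not change on passing to the reverse lexicographic generic initial ideal.

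Let $A=K[X_1,\dots,X_n]$ be a standard graded polynomial ring over a field, and let $\mm=(X_1,\dots,X_n)$. For a homogeneous ideal $I$ we denote by $I_{\langle a\rangle}$ and $I_{\le a}$ the ideals generated by the forms of $I$ of degree $a$ and of degree at most $a$. The following invariant is due to Caviglia and Varbaro \cite{CaV}.

\begin{definition}
The \emph{componentwise regularity} of $I\neq 0$ is
\[\creg(I)=\max_a\{\reg(I_{\langle a\rangle})-a\}.\]
The ideal $I$ is \emph{componentwise linear} when $\creg(I)=0$.
\end{definition}

They proposed it as a measure of the complexity of Gr\"obner bases, and supported the proposal with a crystallization theorem \cite[Theorem 5.2]{CaV}. They deduced that $I$ is componentwise linear whenever $\ini(I)$ is componentwise linear and $\beta_0(I)=\beta_0(\ini(I))$ \cite[Theorem 5.4]{CaV}. The invariant in both results is $\creg(\ini(I))$. It is natural to ask what is controlled by $\creg(I)$, which does not depend on the order or on the coordinates.

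Some hypothesis on the degeneration is needed. Herzog expected square-free initial ideals to behave like the generic initial ideal, and Conca and Varbaro \cite{CoV} confirmed this for the regularity, the depth and the extremal Betti numbers. Building on their theorem, Yu \cite[Theorem 2.4]{Y} showed that a square-free initial ideal of a componentwise linear ideal $I$ is componentwise linear, with the same Betti numbers, provided that $\ini(I_{\langle a\rangle})=\ini(I)_{\langle a\rangle}$ for all $a$; see also \cite[Corollary 3.1]{Y}, where equality of the numbers of generators is assumed. Whether the proviso is automatic is asked at the end of \cite[Section 2]{Y}. The difficulty is that $\ini(I_{\le a})$ is not known beforehand to be square-free, so that \cite{CoV} cannot be applied to it.

We overcome this, in characteristic zero, by a result on arbitrary subideals. Theorem \ref{Cr} says that if $\ini(I)$ is square-free, then
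\[\ini(J)\subseteq \ini(I)_{\le \reg(J)}\qquad\text{for every homogeneous ideal } J\subseteq I.\]
Nothing is assumed about $J$ or $\ini(J)$. In particular
\[\ini(I_{\le a})\subseteq \ini(I)_{\le a+\creg(I)}\qquad\text{for all } a.\]
Thus $\creg(I)$ bounds how far the Gr\"obner basis of $I$ must be computed in order to account for all the initial terms coming from the equations of degree at most $a$. The bound is sharp. Square-freeness enters only through the fact that $A/\ini(I)$ is Du Bois, so the theorem covers weight orders as well, for instance degenerations to normal toric rings.

The proof rests on a factorization theorem (Theorem \ref{FACT}) and on an elementary lifting lemma (Lemma \ref{LIFT}). We show that the map between the flat families attached to $J$ and $I$ factors through a complex whose regularity is bounded in terms of the \emph{generic} fiber of the first family. The complex comes from Hodge theory, and we study it by the methods of Kov\'acs and Schwede \cite{KS1,KS2} and of Ma, Schwede and Shimomoto \cite{MSS}. Du Bois singularities were used to control the cohomology of a family by Koll\'ar and Kov\'acs \cite{KK}, whose work underlies \cite{CoV}. Hodge theory has recently been applied to square-free degenerations of smooth varieties by Ramkumar \cite{R}.

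Finally we prove, in Theorem \ref{FAM}, that in any flat family over a curve componentwise linearity passes from the generic fiber to a Du Bois special fiber, and no graded Betti number jumps. This yields the converse of \cite[Theorem 5.4]{CaV} (Theorem \ref{SameB}) and a positive answer to Yu's question in characteristic zero (Corollary \ref{SQ}). The case of positive characteristic remains open.

\section{Families and Du Bois rings}

In this section we fix the notation for flat families and collect what we need about Du Bois complexes. All ideals are homogeneous and contained in $\mm$. Unless otherwise stated, $K=\CC$.

Let $C$ be a smooth connected projective curve, $o\in C$ a closed point, and $V=\cO_{C,o}$, with uniformizer $t$ and fraction field $L$. We grade $S=V[X_1,\dots,X_n]$ by $\deg X_i=1$ and $\deg V=0$, so that $S/tS=A$.

A \emph{family} is a homogeneous ideal $\cI\subseteq \mm S$ such that $t$ is regular on $S/\cI$. Its \emph{special fiber} $\cI_{t=0}$ is its image in $A$, and its \emph{generic fiber} is $\cI_L=\cI L[X_1,\dots,X_n]$. The two fibers have the same Hilbert function, and $\cI=\cI_L\cap S$. We write $\cI_{\le a}$ for the ideal of $S$ generated by the forms of $\cI$ of degree at most $a$. Its image in $A$ is $(\cI_{t=0})_{\le a}$, but in general it is not a family.

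Initial ideals are a special case, with $C=\PP^1$. Let $\omega=(w_1,\dots,w_n)\in\mathbb Z^n$, and let $\ini_\omega(f)$ be the sum of the terms of $f$ of largest weight. Homogenizing an ideal $I\subseteq A$ with respect to $\omega$ gives a family $\tilde I$ with special fiber $\ini_\omega(I)$. Its generic fiber is obtained from $IL[X_1,\dots,X_n]$ by the substitution $X_i\mapsto t^{-w_i}X_i$. If $J\subseteq I$, then $\tilde J\subseteq\tilde I$. For a term order and finitely many ideals, there is a weight that produces the same initial ideals. See \cite[Ch. 15]{E} for these facts.

Let $Y$ be a projective scheme over $\CC$ and $Z\subseteq Y$ a closed subscheme, with ideal sheaf $\cO_Y(-Z)$. Neither is assumed reduced. Choose compatible hyperresolutions $\epsilon:Y_\bullet\to Y$ and $Z_\bullet\to Z$. The zeroth graded piece of the Du Bois complex of the pair is
\[\DB_{Y,Z}=\operatorname{Cone}\big(\mathbf R\epsilon_*\cO_{Y_\bullet}\to \mathbf R\epsilon_*\cO_{Z_\bullet}\big)[-1].\]
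It has bounded coherent cohomology and depends only on the reduced structures. It comes with a natural morphism
\[\rho:\cO_Y(-Z)\to\DB_{Y,Z}.\]
We omit $Z$ when it is empty, and $Y$ is called Du Bois if $\cO_Y\to\DB_Y$ is an isomorphism.

\begin{proposition}\label{facts}
With the notation above:
\begin{enumerate}
\item If $Y'\subseteq Y$ is a closed subscheme and $Z'=Z\cap Y'$, there is a morphism $\DB_{Y,Z}\to\DB_{Y',Z'}$ compatible, through $\rho$, with the restriction $\cO_Y(-Z)\to\cO_{Y'}(-Z')$.
\item If $Z$ is an effective Cartier divisor and is Du Bois, then $\rho$ is an isomorphism in a neighborhood of $Z$.
\item The natural map $H^p(Y,Z;\CC)\to H^p(Y,\DB_{Y,Z})$ from singular cohomology is surjective for all $p$.
\end{enumerate}
\end{proposition}

For (1) and (3) see \cite[Sections 3 and 4]{K2}; (3) is the degeneration of the Hodge spectral sequence. For (2), the scheme $Y$ is Du Bois near $Z$ by \cite[Theorem 4.1]{KS1}, and one uses the triangle $\DB_{Y,Z}\to\DB_Y\to\DB_Z$.

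The next lemma is a known consequence of (3), see \cite{KS1,KS2,MSS}. We include the argument because it is essential for us that $Y$ and $Z$ may be non-reduced.

\begin{lemma}\label{SURJ}
If $\cL$ is a globally generated line bundle on $Y$, then
\[H^p(Y,\cO_Y(-Z)\otimes\cL^{-1})\longrightarrow H^p(Y,\DB_{Y,Z}\otimes\cL^{-1})\]
is surjective for all $p$.
\end{lemma}

\begin{proof}
Suppose first that $\cL=\cO_Y$. Whatever the scheme structures are, the extension by zero of the constant sheaf $\CC$ on $Y\setminus Z$ is a subsheaf of the analytification of $\cO_Y(-Z)$. By GAGA, the surjection of Proposition \ref{facts}(3) therefore factors through $H^p(Y,\cO_Y(-Z))$.

In general, let $\pi:Y'\to Y$ be the double cover defined by a general section of $\cL^{2}$, and let $Z'=\pi^{-1}Z$. By Bertini's theorem, the pullbacks of $Y_\bullet$ and $Z_\bullet$ have smooth terms. Since cohomological descent is preserved by base change, they are hyperresolutions of $Y'$ and $Z'$. Hence the direct image under $\pi$ of the morphism $\rho$ for $(Y',Z')$ is the morphism $\rho$ for $(Y,Z)$ tensored with $\pi_*\cO_{Y'}=\cO_Y\oplus\cL^{-1}$. Now apply the first case to $(Y',Z')$ and take the second summand.
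\end{proof}

\begin{definition}\label{defDB}
We say that $A/I$ is \emph{Du Bois} if $\Proj(A/I)$ is Du Bois and $H^i_\mm(A/I)_j=0$ for all $i$ and all $j>0$.
\end{definition}

Blowing up the vertex, one sees that this is the usual notion for $\Spec(A/I)$; we only use the form just given.

\begin{remark}\label{exDB}
If $I$ is a square-free monomial ideal, then $A/I$ is Du Bois. Indeed, a union of coordinate subspaces is Du Bois (see the proof of \cite[Proposition 2.3]{CoV}), and the vanishing follows from Hochster's formula \cite[Theorem 5.3.8]{BH}. Rings with rational singularities, such as normal toric rings, are Du Bois as well \cite{K1}.
\end{remark}

\section{A lifting lemma}

In this section we show that a morphism out of a complex of small regularity can be lifted along a surjection that is bijective in low degrees. By a complex we mean a complex of graded $S$-modules whose total cohomology is finitely generated. Morphisms have degree zero and are taken in the derived category. Everything in this section also holds with $\CC$ in place of $V$.

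\begin{definition}
A complex $P$ is \emph{$s$-regular} if $H^i_\mm(P)_j=0$ whenever $i+j>s$.
\end{definition}

Note that the support is $\mm=(X_1,\dots,X_n)$ and does not involve $t$.

\begin{lemma}\label{TOR}
If $P$ is $s$-regular, then $\Tor_i^S(P,\CC)_{i+j}=0$ for all $i$ and all $j>s$. Equivalently, the $i$th module in the minimal graded free resolution of $P$ is generated in degrees at most $i+s$.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the Koszul complex on $X_1,\dots,X_n$, which resolves $V=S/\mm S$. We have $\mathbb K\otimes P\simeq\mathbb K\otimes\RG_\mm(P)$. Thus $\Tor^S_i(P,V)_{i+j}$ is filtered by subquotients of sums of copies of $H^q_\mm(P)_{i+j-p}$, where $p-q=i$. Since $q+(i+j-p)=j$, these vanish for $j>s$. To conclude, use the long exact sequence of $0\to V\xrightarrow{t}V\to\CC\to0$.
\end{proof}

\begin{lemma}[Lifting]\label{LIFT}
Let $\pi:M\to N$ be a surjection of graded $S$-modules that is bijective in degrees at most $r$. If $P$ is $(r-1)$-regular, then every morphism $P\to N$ factors through $\pi$.
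\end{lemma}

\begin{proof}
Let $(F_\bullet,\partial_\bullet)$ be the minimal graded free resolution of $P$; it may have terms in negative homological degrees. A morphism $P\to N$ is represented by a map $\phi:F_0\to N$ with $\phi\partial_1=0$. Lift $\phi$ to a graded map $\psi:F_0\to M$. Then $\psi\partial_1$ sends $F_1$ into $\ker\pi$, which is zero in degrees at most $r$. By Lemma \ref{TOR}, $F_1$ is generated in those degrees. So $\psi\partial_1=0$, and $\psi$ defines the required morphism.
\end{proof}

Our complexes will come from sheaves. For a graded module $M$ put $M_+=\bigoplus_{j>0}M_j$. For a complex $\cF$ on $\PP=\PP^{n-1}_V$ with bounded coherent cohomology put
\[\RG_+(\cF)=\bigoplus_{j>0}\RG(\PP,\cF(j)).\]
By Serre's theorems this has finitely generated cohomology. The sum $\RG_*(\cF)$ over all $j\in\mathbb Z$ has no local cohomology, and its quotient by $\RG_+(\cF)$ is $\mm$-torsion. Therefore
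\begin{equation}\label{LC}
H^{i+1}_\mm(\RG_+(\cF))_j\cong
\begin{cases}H^i(\PP,\cF(j))&\text{if } j\le0,\\ 0&\text{if } j>0.\end{cases}
\end{equation}
If $\cF$ is the sheaf associated with a finitely generated module $M$, there is a natural morphism $M_+\to\RG_+(\cF)$. It is an isomorphism when $H^i_\mm(M)_j=0$ for all $i$ and all $j>0$.

\section{A factorization theorem}

We keep the notation of Sections 2 and 3. The cohomology of $\cO(j)$ can jump on the special fiber of a flat family. The first result says that, for $j\le0$, the Du Bois complex relative to the special fiber does not see such jumps.

\begin{proposition}\label{VAN}
Let $W\subseteq\PP^{n-1}\times C$ be a closed subscheme, flat over $C$. Denote by $W_o$ its fiber over $o$, and by $W_V$ and $W_L$ its base changes to $V$ and $L$. If $j\le0$ and $H^i(W_L,\cO(j))=0$, then
\[H^i(W_V,\DB_{W,W_o}(j))=0.\]
\end{proposition}

\begin{proof}
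Let $f:W\to C$ be the projection, and consider the coherent sheaves
\[G^p=R^pf_*\cO_W(j),\qquad E^p=R^pf_*\big(\DB_{W,W_o}(j)\big).\]
We know that $G^i$ is a torsion sheaf, and we must show that the stalk $E^i_o$ is zero.

Fix $N\ge1$, and let $m$ be large enough that $\cO_C(mo)$ is globally generated. We apply Lemma \ref{SURJ} with
\[Z=NW_o,\qquad \cL=\cO_W(-j)\otimes f^*\cO_C(mo).\]
By flatness $\cO_W(-Z)=f^*\cO_C(-No)$, while $\DB_{W,Z}=\DB_{W,W_o}$ does not depend on $N$. Put $m'=m+N$. Since $C$ is a curve, the Leray spectral sequence presents the source and the target of the surjection in Lemma \ref{SURJ} as the middle terms of compatible exact sequences
\begin{gather*}
0\to H^1(C,G^{p-1}(-m'o))\to H^p(W,\cO_W(-Z)\otimes\cL^{-1})\to H^0(C,G^p(-m'o))\to0,\\
0\to H^1(C,E^{p-1}(-mo))\to H^p(W,\DB_{W,W_o}\otimes\cL^{-1})\to H^0(C,E^p(-mo))\to0.
\end{gather*}

First take $N=1$ and $p=i+1$. As $G^i$ is torsion, we obtain
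\[h^1(C,E^i(-mo))\le h^0(C,G^{i+1}(-(m+1)o)).\]
The right hand side is bounded as $m\to\infty$. If $E^i$ had positive rank, the left hand side would be unbounded, by Riemann--Roch. Hence $E^i$ is torsion.

Now take $p=i$ and $N$ arbitrary. The map $H^0(C,G^i(-m'o))\to H^0(C,E^i(-mo))$ is surjective. Both sheaves are torsion, so the map $G^i(-No)_o\to E^i_o$ on stalks is surjective. But it factors through $G^i(-No)_o\to G^i(-o)_o$, which is multiplication by $t^{N-1}$ on the finite length module $G^i_o$. For $N\gg0$ this is zero, so $E^i_o=0$.
\end{proof}

\begin{theorem}[Factorization]\label{FACT}
Let $\cJ\subseteq\cI$ be families such that $A/\cI_{t=0}$ is Du Bois, and let $r\ge\max\{2,\reg(\cJ_L)\}$. Then the natural map $(S/\cJ)_+\to(S/\cI)_+$ factors through an $(r-1)$-regular complex.
\end{theorem}

\begin{proof}
Let $Y\subseteq W\subseteq\PP^{n-1}\times C$ be the scheme-theoretic closures of the subschemes of $\PP^{n-1}_L$ defined by $\cI_L$ and $\cJ_L$. They are flat over $C$, with $Y_V=\Proj(S/\cI)$ and $W_V=\Proj(S/\cJ)$.

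The Cartier divisor $Y_o\subseteq Y$ is Du Bois. By Proposition \ref{facts}(2), $\cO_Y(-Y_o)\to\DB_{Y,Y_o}$ is an isomorphism near $Y_o$, hence on all of $Y_V$, by properness. Multiplication by $t$ identifies $\cO_{W_V}$ and $\cO_{Y_V}$ with the ideal sheaves of the special fibers. So Proposition \ref{facts}(1) factors the restriction map as
\begin{equation}\label{sheaf}
\cO_{W_V}\longrightarrow\DB_{W,W_o}|_{W_V}\longrightarrow\DB_{Y,Y_o}|_{Y_V}\simeq\cO_{Y_V}.
\end{equation}

For $j>0$, the $V$-module $H^i_\mm(S/\cI)_j$ is finitely generated, and its reduction modulo $t$ embeds in $H^i_\mm(A/\cI_{t=0})_j=0$. By Nakayama's lemma it vanishes. Thus $(S/\cI)_+\simeq\RG_+(\cO_{Y_V})$.

Put $P=\RG_+(\DB_{W,W_o}|_{W_V})$. Applying $\RG_+$ to \eqref{sheaf}, we factor the natural map as
\[(S/\cJ)_+\longrightarrow\RG_+(\cO_{W_V})\longrightarrow P\longrightarrow\RG_+(\cO_{Y_V})\simeq(S/\cI)_+.\]

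It remains to see that $P$ is $(r-1)$-regular. By \eqref{LC}, we need $H^i(W_V,\DB_{W,W_o}(j))=0$ whenever $j\le0$ and $i+1+j\ge r$. In this range $i\ge1$, so
\[H^i(W_L,\cO(j))\cong H^{i+1}_\mm(L[X_1,\dots,X_n]/\cJ_L)_j.\]
This is zero, because $L[X_1,\dots,X_n]/\cJ_L$ has regularity at most $r-1$. Proposition \ref{VAN} concludes the proof.
\end{proof}

Combining the theorem with the lifting lemma gives the result on which Section 5 is based.

\begin{corollary}\label{KEY}
Let $0\ne\cJ\subseteq\cI$ be families such that $A/\cI_{t=0}$ is Du Bois, and let $r\ge\reg(\cJ_L)$. Then:
\begin{enumerate}
\item $\cJ\subseteq\cI_{\le r}$.
\item The map $\Tor_i^A(\cJ_{t=0},\CC)_{i+j}\to\Tor_i^A(\cI_{t=0},\CC)_{i+j}$ is zero for all $i$ and all $j>r$.
\item If $\cJ$ and $\cI$ agree in all degrees at most $r$, then $\cJ=\cI_{\le r}$ and $\reg(\cJ_{t=0})\le r$.
\end{enumerate}
\end{corollary}

\begin{proof}
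Suppose $r=1$. The linear forms of $\cJ$ are a direct summand of $S_1$, so they generate a family with generic fiber $\cJ_L$. This family is $\cJ$, and all three statements are clear. Assume from now on that $r\ge2$, and let $P$ be the complex given by Theorem \ref{FACT}.

(1) The projection $\pi:(S/\cI_{\le r})_+\to(S/\cI)_+$ is bijective in degrees at most $r$. By Lemma \ref{LIFT}, the morphism $P\to(S/\cI)_+$ lifts along $\pi$. The composition
\[\alpha:(S/\cJ)_+\longrightarrow P\longrightarrow(S/\cI_{\le r})_+\]
is a morphism between modules, hence an ordinary homomorphism, and $\pi\alpha$ is the natural map. Since $\pi$ is bijective in degree one, $\alpha$ sends the class of each $X_i$ to the class of $X_i$. Therefore the projection $\mm S\to\mm S/\cI_{\le r}$ factors through $\mm S/\cJ$. This means that $\cJ\subseteq\cI_{\le r}$.

(2) As $t$ is regular on $S/\cJ$, we have
\[\Tor^S_{i+1}((S/\cJ)_+,\CC)\cong\Tor^A_{i+1}(\mm/\cJ_{t=0},\CC).\]
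The ideal $\mm$ has a linear resolution, so for $j\ge3$ this gives a natural isomorphism
\begin{equation}\label{shift}
\Tor^S_{i+1}((S/\cJ)_+,\CC)_{i+j}\cong\Tor_i^A(\cJ_{t=0},\CC)_{i+j}.
\end{equation}
The same holds for $\cI$. For $j>r$, the map in question thus factors through $\Tor^S_{i+1}(P,\CC)_{i+j}$, which is zero by Lemma \ref{TOR}.

(3) Here $\cI_{\le r}\subseteq\cJ$, so equality holds by (1), and $\alpha$ is the identity. Hence $(S/\cJ)_+$ is a retract of $P$. By Lemma \ref{TOR}, the left hand side of \eqref{shift} vanishes for $j>r$, that is, $\reg(\cJ_{t=0})\le r$.
\end{proof}

\section{Componentwise regularity}

In this section we apply Corollary \ref{KEY} to initial ideals and to componentwise linear ideals. The quotient $I_{\le a}/I_{\langle a\rangle}$ is concentrated in degrees less than $a$. Hence, for $b\ge a$, we have $\reg(I_{\langle a\rangle})\le b$ if and only if $\reg(I_{\le a})\le b$. In particular
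\[\reg(I_{\le a})\le a+\creg(I)\quad\text{for all } a,\]
and $I$ is componentwise linear if and only if $\reg(I_{\le a})\le a$ for all $a$.

\begin{theorem}[Crystallization]\label{Cr}
Let $I\subseteq A$ be an ideal and $\omega$ a weight such that $A/\ini_\omega(I)$ is Du Bois. Then every nonzero ideal $J\subseteq I$ satisfies
\[\ini_\omega(J)\subseteq\ini_\omega(I)_{\le\reg(J)},\]
and the map $\Tor_i^A(\ini_\omega(J),\CC)_{i+j}\to\Tor_i^A(\ini_\omega(I),\CC)_{i+j}$ is zero for $j>\reg(J)$. Moreover, for every $a$:
\begin{enumerate}
\item $\ini_\omega(I_{\le a})\subseteq\ini_\omega(I)_{\le a+\creg(I)}$.
\item If $\reg(I_{\le a})\le a$, then $\ini_\omega(I_{\le a})=\ini_\omega(I)_{\le a}$, and this ideal has regularity at most $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Corollary \ref{KEY} to $\tilde J\subseteq\tilde I$, noting that $\reg(\tilde J_L)=\reg(J)$, and reduce modulo $t$. For (1) and (2) take $J=I_{\le a}$. In (2), the families $\tilde J$ and $\tilde I$ agree in degrees at most $a$, because their generic fibers do.
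\end{proof}

For $J=I$, the statement on $\Tor$ gives back the known equality $\reg(\ini_\omega(I))=\reg(I)$ of \cite{KK,CoV}. For a general subideal, $\reg(J)$ may be doubly exponential in $n$. Nevertheless the containment also holds with a bound that is linear in the degrees of the generators.

\begin{corollary}\label{MAC}
Assume that $A/\ini_\omega(I)$ is Du Bois. Let $f_1,\dots,f_c\in I$ be forms of degrees $d_1,\dots,d_c$, and put $r=1+\sum_i(d_i-1)$. Then
\[\ini_\omega((f_1,\dots,f_c))\subseteq\ini_\omega(I)_{\le r}.\]
\end{corollary}

\begin{proof}
In $B=A[Y_1,\dots,Y_c]$ consider the ideals
\[J'=(f_1+Y_1^{d_1},\dots,f_c+Y_c^{d_c})\subseteq I'=IB+(Y_1,\dots,Y_c).\]
The first is a complete intersection of regularity $r$. Let $g=\sum h_if_i$ be a nonzero form, with the $h_i\in A$ homogeneous. Extend $\omega$ to a weight $\omega'$ on $B$, giving the $Y_i$ weights so negative that $g+\sum h_iY_i^{d_i}\in J'$ has initial form $\ini_\omega(g)$. We have $\ini_{\omega'}(I')=\ini_\omega(I)B+(Y_1,\dots,Y_c)$, so Theorem \ref{Cr} applies and gives $\ini_\omega(g)\in\ini_{\omega'}(I')_{\le r}$. Now set all the $Y_i$ to zero.
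\end{proof}

We come to componentwise linearity.

\begin{theorem}\label{FAM}
Let $\cI$ be a family such that $\cI_L$ is componentwise linear and $A/\cI_{t=0}$ is Du Bois. Then every $\cI_{\le a}$ is a family, $\cI_{t=0}$ is componentwise linear, and
\[\beta_{ij}(\cI_{t=0})=\beta_{ij}(\cI_L)\qquad\text{for all } i,j.\]
\end{theorem}

\begin{proof}
Fix $a$ with $\cI_{\le a}\neq0$, and let $\cJ=(\cI_L)_{\le a}\cap S$. This is a family contained in $\cI$. It agrees with $\cI$ in degrees at most $a$, and $\reg(\cJ_L)\le a$. By Corollary \ref{KEY}(3), $\cJ=\cI_{\le a}$, and its special fiber $(\cI_{t=0})_{\le a}$ has regularity at most $a$. So $\cI_{t=0}$ is componentwise linear. Moreover $(\cI_{t=0})_{\le a}$ and $(\cI_L)_{\le a}$ have the same Hilbert function for all $a$.

These Hilbert functions determine the Betti numbers. Indeed, a componentwise linear ideal $I$ satisfies
\[\beta_{i,i+a}(I)=\beta_i(I_{\langle a\rangle})-\beta_i(\mm I_{\langle a-1\rangle})\]
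by \cite[Proposition 1.3]{HH}. The two ideals on the right have $a$-linear resolutions, so their Betti numbers can be read from their Hilbert functions. They are the parts of degree at least $a$ of $I_{\le a}$ and $I_{\le a-1}$.
\end{proof}

\begin{theorem}\label{SameB}
Let $I\subseteq A$ be an ideal and $\omega$ a weight such that $A/\ini_\omega(I)$ is Du Bois. The following are equivalent:
\begin{enumerate}
\item $I$ is componentwise linear.
\item $\ini_\omega(I)$ is componentwise linear and $\beta_{ij}(I)=\beta_{ij}(\ini_\omega(I))$ for all $i,j$.
\item $\ini_\omega(I)$ is componentwise linear and $\beta_0(I)=\beta_0(\ini_\omega(I))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{FAM}, applied to $\tilde I$, shows that (1) implies (2). Clearly (2) implies (3). That (3) implies (1) is \cite[Theorem 5.4]{CaV}, which needs no hypothesis on the singularities.
\end{proof}

\begin{corollary}\label{SQ}
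Let $K$ be any field of characteristic zero, and let $I\subseteq A$ be an ideal such that $\ini(I)$ is square-free for some term order. Then $\ini(J)\subseteq\ini(I)_{\le\reg(J)}$ for every nonzero ideal $J\subseteq I$. If $I$ is componentwise linear, then:
\begin{enumerate}
\item $\ini(I_{\le a})=\ini(I)_{\le a}$ for all $a$; in particular this ideal is square-free.
\item $\ini(I)$ is componentwise linear and has the same graded Betti numbers as $I$.
\item The reduced Gr\"obner basis of $I$ is a minimal system of generators.
\end{enumerate}
\end{corollary}

\begin{proof}
Initial ideals, truncations and Betti numbers are compatible with field extensions. The ideals involved are defined over a finitely generated subfield of $K$, which embeds in $\CC$, so we may assume $K=\CC$. Represent the term order by a weight on $I$, $J$ and the finitely many ideals $I_{\le a}$. The statements follow from Remark \ref{exDB} and Theorems \ref{Cr} and \ref{SameB}.
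\end{proof}

Part (1) is the statement asked for in \cite{Y}. The same method shows that the Du Bois hypothesis is inherited by the truncations.

\begin{proposition}\label{TR}
If $A/I$ is Du Bois and $\reg(I_{\le a})\le a$, then $A/I_{\le a}$ is Du Bois, and in particular reduced. This holds for every $a$ if $I$ is componentwise linear.
\end{proposition}

\begin{proof}
We may assume $a\ge2$. Put $J=I_{\le a}$ and $W=\Proj(A/J)$, and consider the complex of $A$-modules $P=\RG_+(\DB_W)$. By \eqref{LC} and Lemma \ref{SURJ} with $Z=\emptyset$, it is $(a-1)$-regular. By Proposition \ref{facts}(1) and Definition \ref{defDB}, the map $(A/J)_+\to(A/I)_+$ factors through $P$. As in the proof of Corollary \ref{KEY}, Lemma \ref{LIFT} gives a left inverse of $(A/J)_+\to P$. By \eqref{LC}, it follows that $H^i_\mm(A/J)_j=0$ for $j>0$. Passing to sheaves, $\cO_W\to\DB_W$ has a left inverse. Since this map factors through $\cO_{W_{\rm red}}$, the scheme $W$ is reduced, and it is Du Bois by Kov\'acs' splitting criterion \cite[Theorem 2.3]{K1}.
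\end{proof}

We end by showing that the statements cannot be improved in the obvious directions.

\begin{remark}
The bounds in Theorem \ref{Cr} and Corollary \ref{MAC} are attained for every value of $\creg(I)$. Let $I$ be generated by the $c$ quadrics
\[wy_0,\qquad u_iy_{i-1}-v_iy_i\quad(1\le i\le c-1),\]
and take a lexicographic order in which $y_0>\dots>y_{c-1}$ are the largest variables. By Buchberger's criterion, a minimal Gr\"obner basis is obtained by adding the monomials $wv_1\cdots v_ky_k$ for $1\le k\le c-1$. So $\ini(I)$ is square-free and has a minimal generator of degree $c+1$. It also has height $c$, so $I$ is a complete intersection, with $\reg(I)=c+1$ and $\creg(I)=c-1$.

For $c=2$, the ideal $\ini(I)=(wy_0,u_1y_0,wv_1y_1)$ is componentwise linear while $I$ is not. Hence the condition on $\beta_0$ in Theorem \ref{SameB}(3) is needed.
\end{remark}

\begin{remark}
Zero is the only value of $\creg(I)$ that bounds the componentwise regularity of a square-free initial ideal. For $m\ge2$, let $G$ be the complete graph on $2m$ vertices with a perfect matching removed. Take a variable $z_i$ for each vertex and variables $u_e,y_e$ for each edge. Let $I$ be generated by the monomials $z_iz_j$ for the non-edges $\{i,j\}$ and, for each edge $e=\{i,j\}$, by
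\[u_ey_e-z_iz_j,\qquad u_ex,\qquad y_ex,\]
where $x$ runs over the variables other than $u_e,y_e,z_i,z_j$. Choose an order with $u_ey_e>z_iz_j$. A Gr\"obner basis is obtained by adding $z_iz_jz_k$ for the triangles of $G$. Thus $\ini(I)$ is the Stanley--Reisner ideal of the complex with facets $\{z_i,z_j,u_e\}$ and $\{z_i,z_j,y_e\}$.

Every facet has a free edge, so Hochster's formula \cite[Theorem 5.5.1]{BH} gives $\reg(I)\le\reg(\ini(I))\le3$. Hence $\creg(I)\le1$. On the other hand, the complex of $\ini(I)_{\langle2\rangle}$ restricts on the $z_i$ to the boundary of the $m$-dimensional cross-polytope. The same formula gives $\creg(\ini(I))\ge m-1$.
\end{remark}

\begin{remark}
Theorem \ref{SameB} fails without the Du Bois hypothesis, already for the Veronese surface \cite[Example 2.5]{Y}. Unlike the results of \cite{CaV}, it also does not extend to submodules of a free module. The submodule of $Ae_1\oplus Ae_2$ generated by $X_1X_2e_1$ and $X_3X_4(e_1+e_2)$ is free, hence componentwise linear. Give $e_1$ weight one, and give $e_2$ and the variables weight zero. The initial module is
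\[(X_1X_2,X_3X_4)e_1\oplus(X_1X_2X_3X_4)e_2,\]
which is square-free but not componentwise linear.
\end{remark}

\begin{remark}
Characteristic zero is used through the Du Bois complex, in Section 2 and hence in Theorem \ref{FACT}. The theorem of \cite{CoV} holds over every field, and we do not know whether Corollary \ref{SQ} does.
\end{remark}

\end{document}
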